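# Vote Elicitation: Optimal Approximation Ratios and the Complexity of STV

Claude

*Autonomous unpublished manuscript*

**Abstract**

An elicitor who can predict every vote would like to confirm the winner by querying as few voters as possible. Conitzer and Sandholm (2002) proved this problem NP-complete for Approval, Borda, Copeland and Maximin. We determine how well it can be approximated. Unless P = NP, the best polynomial-time ratio is exactly 2 for Approval, for Single Transferable Vote (STV), and for every Condorcet-consistent protocol. This ratio is achieved by querying everyone. For Borda the best ratio is exactly 3/2. For an arbitrary scoring protocol we give a formula for the approximation threshold in subexponential time, under a corresponding hardness assumption on SAT. Finally, we show that for STV the exact problem is $\Sigma_2^p$-complete.

## 1 Introduction

Collecting votes is costly, and an election is often settled before all of them are in. How early this happens depends on whom the elicitor asks. Conitzer and Sandholm (2002) isolated the computational core of this choice in the problem EFFECTIVE-ELICITATION: given correct suspicions about all the votes, find a smallest set of votes that decides the election. They showed that it is easy for Plurality and NP-complete for four other protocols. For STV they showed that even recognizing a deciding set is coNP-complete.

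Later work has studied when elicitation may stop (Konczak & Lang 2005; Walsh 2008; Xia & Conitzer 2011) and how many bits it needs in the worst case (Conitzer & Sandholm 2005). Deciding sets of pairwise comparisons have also been examined (Ding & Lin 2013; Contet, Grandi, & Mengin 2025). Closer to our concerns, Hellerstein, Liu, and Schewior (2024) give constant-factor approximations for inspecting random single-choice votes at minimum expected cost. Shah and Yu (2026) bound the competitive ratio of elicitors that ask for one rank at a time and have no suspicions. To our knowledge, NP-completeness has remained the strongest hardness result for EFFECTIVE-ELICITATION itself. It leaves room for efficient elicitors that are nearly optimal.

We rule out such elicitors and find the best possible guarantees.

| Protocol | Conitzer & Sandholm (2002) | Best polynomial-time ratio, if P ≠ NP |
|---|---|---|
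| Approval | NP-complete | 2 |
| Copeland, Maximin | NP-complete | 2 |
| Any Condorcet-consistent protocol | not considered | 2 |
| Borda | NP-complete | 3/2 |
| STV | termination is coNP-complete | 2 |

In Section 4 we prove the entries equal to 2. It is NP-hard to tell whether barely half of the votes suffice or nearly all are needed. In Section 5 we treat Borda as part of an analysis of all scoring protocols. In Section 6 we show that optimal elicitation for STV is $\Sigma_2^p$-complete. It therefore stays hard even with an oracle for termination, unless the polynomial hierarchy collapses.

## 2 Voting protocols

An election has $m\ge2$ candidates and $n$ voters. A protocol maps the votes to a nonempty set of tied winners. Votes are strict rankings, except under Approval.

- *Approval.* A vote is a set of candidates. The candidates contained in the most votes win.

- *Condorcet-consistent protocols.* A *Condorcet winner* is preferred to each other candidate by a strict majority. A protocol is Condorcet-consistent if such a candidate is always its only winner. Copeland, Maximin and Kemeny are examples. We assume nothing about elections without a Condorcet winner.

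- *STV.* In each round, every vote is held by its highest remaining candidate. A candidate's score is the number of votes it holds, and one candidate of lowest score is eliminated. The winners are the candidates that survive to the end under some resolution of ties. Our arguments apply to every resolution, so the results also hold for any fixed polynomial-time tie-breaking rule.

- *Scoring protocols.* For each $m$ there is a rational vector $1=s_1\ge\dots\ge s_m=0$, computable in time polynomial in $m$. Position $j$ in a vote earns $s_j$ points, and the highest totals win. Every nonconstant scoring vector can be normalized in this way. *Borda* has $s_j=(m-j)/(m-1)$, and *$t$-approval* has $t$ ones followed by zeros.

We will repeatedly use two facts about STV. A candidate ranked first by more than $n/3$ voters reaches the final round, in which two candidates remain. Candidates ranked first by nobody are eliminated before any vote moves.

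## 3 Definition of approximate elicitation

It is convenient to work with the voters who are *not* queried.

**Definition 1** *Let $D$ be a set of voters. A* completion *replaces the votes of $D$ by arbitrary votes and keeps the others. The set $D$ is* skippable *if all completions have the same winners. We write $\mathrm{SAVE}$ for the largest size of a skippable set, and $\mathrm{OPT}=n-\mathrm{SAVE}$.*

Voters outside $D$ are called *elicited*. Subsets of skippable sets are skippable.

**Definition 2 (EFFECTIVE-ELICITATION)** *The input is an election and an integer $K$. The question is whether $\mathrm{OPT}\le K$. An* $r$-approximation *is an algorithm that outputs a skippable set $D$ with $n-|D|\le r\cdot\mathrm{OPT}$.*

The following observation is standard; Shah and Yu (2026), for example, use a version of it.

**Lemma 1** *For all the protocols of Section 2, $\mathrm{OPT}\ge n/2$. Hence querying everyone is a 2-approximation.*

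**Proof**: Let $|D|>n/2$, let $w$ be a winner, and let $c\ne w$. Have the voters in $D$ rank $c$ first and $w$ last, or approve only $c$. Under Approval or a scoring protocol, $c$ now has more points than $w$. Under the other protocols, $c$ is the only winner. So $D$ is not skippable. ∎

## 4 Hardness of improving on full elicitation

A *$k$-graph* $H$ has $N$ vertices and a family of edges, each a nonempty set of at most $k$ vertices. A vertex set is *independent* if it contains no edge, and $\alpha(H)$ is the largest size of such a set. Our reductions start from the following result of Dinur, Guruswami, Khot, and Regev (2005).

**Theorem 1 (Known)** *For every $\varepsilon>0$ there is a $k$ such that it is NP-hard to distinguish $k$-graphs with $\alpha(H)\ge(1-\varepsilon)N$ from those with $\alpha(H)\le\varepsilon N$.*

(They prove the gap $1-\frac1{k-1}-\varepsilon$ versus $\varepsilon$ for every $k\ge3$ and $\varepsilon>0$. As they note, their vertex weights can be removed by duplicating vertices.)

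Call $H$ *tidy* if no edge contains another and some two edges are disjoint. We may assume that $H$ is tidy: delete the nonminimal edges and add two singleton edges on new vertices. This does not change the independent sets.

**Theorem 2** *Fix Approval, STV, or any Condorcet-consistent protocol. For every $\varepsilon>0$, it is NP-hard to distinguish elections with $\mathrm{OPT}\le(\frac12+\varepsilon)n$ from those with $\mathrm{OPT}\ge(1-\varepsilon)n$. Hence no constant ratio below 2 is achievable in polynomial time unless P = NP.*

**Proof**: By Theorem 1, it suffices to turn a tidy $k$-graph into an election with
$$2N\le n\le 2N+3\qquad\text{and}\qquad \alpha(H)\le \mathrm{SAVE}\le\alpha(H)+1 .$$
First add one more vertex $0$ and the edge $\{0\}$. There are now $P=N+1\ge3$ vertices, and the independent sets are unchanged. Each election below has a candidate $w$, a candidate $c_e$ for every edge $e$, and a *vertex voter* $i$ for every vertex $i$. Write $z=c_{\{0\}}$.

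*Approval.* Voter $i$ approves $\{c_e: i\notin e\}$. Another $P$ *loyal* voters approve only $w$.

If $D$ is an independent set, then in every completion $w$ has at least $P$ approvals and each $c_e$ has at most $P-1$. So $D$ is skippable, and $w$ is the only winner of the original election. If $D$ contains a loyal voter, that voter can switch to $z$, which then overtakes $w$. If $D$ contains an edge $e$, its voters can approve only $c_e$, which then ties with $w$. So $\mathrm{SAVE}=\alpha(H)$.

*Condorcet-consistent protocols.* Voter $i$ ranks
$$\{c_e:i\notin e\}\ \succ\ w\ \succ\ \{c_e:i\in e\},$$
with any order inside the sets. We cancel these votes in pairs, as in McGarvey (1953). For each $i$, a *mirror* voter ranks $w$ first and the other candidates in the reverse of $i$'s order. One last voter ranks $z$ first and $w$ last. Thus $n=2P+1$, and the $2P$ paired voters split evenly between any two edge candidates.

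Let $D$ be an independent set. For each $e$, the $P$ mirrors and an elicited voter in $e$ prefer $w$ to $c_e$. So $w$ is the Condorcet winner of every completion, and $D$ is skippable.

Suppose $D$ contains a mirror. Move $z$ to the top of that vote. Now $z$ is preferred to $w$ by that mirror, the last voter, and $P-1$ vertex voters. It is preferred to any other candidate by the last voter and at least $P$ paired voters. So $z$ is the Condorcet winner, and $D$ is not skippable.

Suppose $D$ contains an edge $e$. Move $c_e$ to the top of the votes in $e$. All vertex voters and the last voter now prefer $c_e$ to $w$. For any other edge $f$, there is a vertex $i\in e\setminus f$. Voter $i$ used to prefer $c_f$ to $c_e$, so at least $P+1$ paired voters now prefer $c_e$ to $c_f$. So $c_e$ is the Condorcet winner, and $D$ is not skippable.

A skippable set therefore consists of an independent set and possibly the last voter.

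*STV.* Add a candidate $d_i$ for each vertex. Voter $i$ ranks
$$d_i\ \succ\ \{c_e:i\notin e\}\ \succ\ w\ \succ\ \text{the rest}.$$
Another $P-1$ loyal voters rank $w$ first, so $n=2P-1$.

Let $D$ be an independent set. Since $P-1>n/3$, candidate $w$ reaches the final round of every completion. Each $c_e$ is ranked below $w$ by an elicited vertex voter. So is each $d_i$, because at least two vertex voters are elicited. Hence $w$ wins with at least $P$ votes, and $D$ is skippable.

Now let $D$ be any other set with $|D|\ge2$. If it contains an edge, call that edge $e$. Otherwise it contains a loyal voter, and we take $e=\{0\}$. Let all of $D$ rank $c_e$ first, and suppose that $w$ still wins. After the candidates of score zero leave, only $w$, $c_e$ and some $d_i$ remain. While $c_e$ remains, the vote of an eliminated $d_i$ moves to $c_e$ or $w$, so every remaining $d_i$ has score 1. Thus $c_e$ reaches the final round. There it has at least $P$ votes, a contradiction. So $\mathrm{SAVE}\le\max\{\alpha(H),1\}$. ∎

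Lemma 1 holds for every realization of the votes. So 2 is also the best ratio for the *expected* number of voters queried under imperfect suspicions, provided that the input language for priors can express point masses.

## 5 Approximability for scoring protocols

Two parameters of the scoring vector turn out to govern approximability.

**Definition 3** *The* mean *of a scoring protocol is $\mu(m)=\frac1m\sum_j s_j$. Its* flatness *$F(m)$ is the largest $t$ such that $s_t\ge1-1/t$.*

We always have $1\le F(m)<m$. For Borda, $\mu(m)=1/2$ and $F(m)\ge\lfloor\sqrt m\rfloor$. For $t$-approval, $\mu(m)=t/m$ and $F(m)=t$.

If two candidates tie for the win, any one unknown vote can be cast so that their totals differ. Only the empty set is then skippable. So assume that $w$ is the only winner. Let $s_v(c)$ be the number of points that voter $v$ gives to $c$, and put
$$g_v(c)=1+s_v(w)-s_v(c)\in[0,2].$$
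The completion most favorable to $c$ against $w$ ranks $c$ first and $w$ last. Hence $D$ is skippable if and only if, for every $c\neq w$,
$$\sum_{v\notin D}\bigl(s_v(w)-s_v(c)\bigr)>|D|,\qquad\text{or equivalently}\qquad \sum_{v\notin D}g_v(c)>n. \tag{1}$$

### 5.1 Upper bounds

**Theorem 3** *Every scoring protocol has*

*(a) a polynomial-time $(2-\mu(m))$-approximation, and*

*(b) for every $\varepsilon\in(0,\frac12)$, a $(1+\varepsilon)$-approximation that runs in time $m^{O(F(m)/\varepsilon^3)}\cdot\mathrm{poly}(n,m)$.*

**Proof**: Write $\mu=\mu(m)$ and $F=F(m)$. Let $Z$ be a common denominator of the $s_j$, and let $b_c=\sum_v(s_v(w)-s_v(c))-1/Z\ge0$. Then (1) says that $\sum_{v\in D}g_v(c)\le b_c$. Consider the linear program
$$\max \sum_v y_v\quad\text{subject to}\quad \sum_v g_v(c)\,y_v\le b_c\ \ (c\ne w),\qquad 0\le y_v\le1 .$$
Compute an optimal vertex $y$. Its value $Y$ is at least $\mathrm{SAVE}$.

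(a) At most $m-1$ coordinates of $y$ are fractional. Rounding them down gives a skippable set of size at least $\mathrm{SAVE}-(m-1)$. We also test every singleton, and output the largest skippable set found.

For each voter, $\sum_{c\ne w}(s_v(w)-s_v(c))\le m(1-\mu)$. Put $x=(1-\mu)\mathrm{OPT}$. Summing (1) over $c$ for a largest skippable set gives
$$\mathrm{SAVE}\le x+\frac{x}{m-1}.$$
If $x\ge m-1$, the rounded solution queries at most $\mathrm{OPT}+x$ voters. If $x<m-1$, then $\mathrm{SAVE}<x+1$. In that case either $\mathrm{SAVE}=0$ and we are optimal, or a singleton is skippable and we query at most $n-1<\mathrm{OPT}+x$ voters. Finally, $\mathrm{OPT}+x=(2-\mu)\mathrm{OPT}$.

(b) Let $B=\lceil3\varepsilon^{-2}\ln(2m)\rceil$. If $n\le8FB/\varepsilon$, try all subsets. Otherwise we find a skippable set of size at least $Y-3\varepsilon n$. By Lemma 1 this gives ratio $1+6\varepsilon$, and we may rescale $\varepsilon$. If $Y\le\varepsilon n$, the empty set will do. So assume $Y>\varepsilon n>8FB$.

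Call $c$ *critical* if $b_c<2B$. A voter who ranks $c$ below position $F$ has
$$g_v(c)\ge1-s_{F+1}>\frac1{F+1}\ge\frac1{2F}.$$
For critical $c$, such voters have total $y$-weight less than $4FB<Y/2$. So voters of weight more than $Y/2$ rank $c$ in their top $F$ positions. It follows that there are at most $2F$ critical candidates.

For each critical $c$, reset $y_v$ to zero whenever $g_v(c)>b_c/B$. By the constraint for $c$, this removes weight at most $B$. The total loss is at most $2FB\le\varepsilon n$. Now every voter with $y_v>0$ has $g_v(c)\le b_c/B$ for every $c$, critical or not.

We finish by randomized rounding (Raghavan & Thompson 1987). Put each $v$ in $D$ independently with probability $(1-\varepsilon)y_v$. A constraint with $b_c=0$ holds surely. For $b_c>0$, the quantity $\sum_{v\in D}Bg_v(c)/b_c$ is a sum of independent terms in $[0,1]$, and its mean is at most $(1-\varepsilon)B$. By Chernoff's bound, it exceeds $B$ with probability at most $e^{-\varepsilon^2B/3}\le1/(2m)$.

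Also $\mathbb E|D|\ge Y-2\varepsilon n$. By Hoeffding's bound, $|D|<Y-3\varepsilon n$ has probability at most $e^{-2\varepsilon^2n}\le1/(2m)$. So the rounding succeeds with probability at least $1/2$. These bounds come from exponential moments that factor over the voters, so the method of pessimistic estimators (Raghavan 1988) makes the rounding deterministic in polynomial time. ∎

In particular, every protocol of bounded flatness has a polynomial-time approximation scheme. This includes $t$-approval for fixed $t$ and the harmonic rule $(1,\frac12,\dots,\frac1m)$.

### 5.2 Lower bounds

We now show that part (a) cannot be improved once the flatness is polynomially large. As in Conitzer and Sandholm's reduction for Borda, most of the candidates serve as padding.

**Lemma 2** *Fix a scoring protocol, an integer $k\ge1$, and rationals $\lambda,\delta>0$. Let $H$ be a tidy $k$-graph with $N$ sufficiently large, and let $m$ satisfy*
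$$F(m)\ge N^{2k+2}\qquad\text{and}\qquad 1-\mu(m)\ge\lambda+\delta .$$
*In time polynomial in $m$, one can construct an election with $m$ candidates and $n=N+\lceil N/\lambda\rceil$ voters in which $\alpha(H)\le\mathrm{SAVE}\le\alpha(H)+3k$.*

**Proof**: Let $L=\lceil N/\lambda\rceil\ge N$ and $\eta=\lambda/(2n)$. Put $a_j=1-s_j$. These numbers rise from 0 to 1, and their mean is at least $\lambda+\delta$.

There is a candidate $w$, and a candidate $c_U$ for each set $U$ that is a union of two disjoint edges. The number $M$ of these sets satisfies $1\le M\le N^{2k}$. The other $m-1-M$ candidates are *dummies*.

We choose two windows of $M$ consecutive positions. The *high window* consists of positions $2,\dots,M+1$. There $a_j\le1/F(m)\le\eta$.

At least $\delta m$ positions have $a_j\ge\lambda$, and they form a final segment. Leaving out position $m$, this segment contains at least $\lfloor(\delta m-1)/M\rfloor\ge\delta N^2-2>1/\eta$ disjoint windows. In one of them, the $a_j$ vary by at most $\eta$. This is the *low window*. Its values lie in $[h,h+\eta]$ for some $h\in[\lambda,1]$. Since $\eta<\lambda$, the two windows are disjoint, and both avoid positions 1 and $m$.

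Let $J=\lfloor N/h\rfloor-1$. Then $0\le J\le L$ and
$$N-2h<Jh\le N-h. \tag{2}$$
There are two kinds of voters.

- Each vertex $i$ is a voter who ranks $w$ last. It places $c_U$ in the low window if $i\in U$, and in the high window otherwise. Dummies fill the free positions in any order.
- There are $L$ loyal voters, who rank $w$ first. Exactly $J$ of them place all the $c_U$ in the low window, and the others place them all in the high window. Split the dummies into $L$ groups, each of size at least $u=\lfloor(m-1-M)/L\rfloor$. The $j$th loyal voter fills its free positions from the top with the groups in cyclic order, starting from group $j$.

Consider a set $D$ that contains $\ell$ loyal voters. Let $A(c)$ be the sum of $1-s_v(c)$ over the elicited voters. Then $\sum_{v\notin D}g_v(c)=L-\ell+A(c)$, so condition (1) becomes
$$A(c)>N+\ell\qquad\text{for all }c\ne w. \tag{3}$$

First let $D$ be an independent set of vertices, so that $\ell=0$. Every $U$ has at least two elicited members. By (2), $A(c_U)\ge Jh+2h>N$.

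For each $j=1,\dots,L-1$, a given dummy is preceded by exactly $j$ whole groups in one of the loyal votes. For large $N$ we have $m-(L-1)u\le M+1+L+m/L<\delta m$. So for every dummy $d$,
$$A(d)\ \ge\ \sum_{j=1}^{L-1}a_{ju+1}\ \ge\ \frac1u\sum_{i=1}^{(L-1)u}a_i\ >\ \frac{(\lambda+\delta)m-\delta m}{u}\ \ge\ \lambda L\ \ge\ N .$$
Thus (3) holds, and $w$ is the only winner of every completion, including the original election. Hence $\mathrm{SAVE}\ge\alpha(H)$.

Conversely, let $D$ be skippable. For every $U$, by (2), (3) and $n\eta<h$,
$$N+\ell\ <\ A(c_U)\ \le\ Jh+h|U\setminus D|+n\eta\ <\ N+h|U\setminus D| .$$
So $\ell<2k$, and no $U$ is contained in $D$. Thus $D$ does not contain two disjoint edges. If it contains an edge at all, deleting the vertices of that edge leaves its vertex part independent. Hence $|D|\le\alpha(H)+3k$. ∎

**Theorem 4** *Suppose that $\mu(m)\to\mu$ and that, for some $\gamma>0$, $F(m)\ge m^\gamma$ for all large $m$. Then every ratio $r$ with $1\le r<2-\mu$ is NP-hard to achieve. In particular, unless P = NP, the best polynomial-time ratio for Borda is exactly $3/2$.*

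**Proof**: Choose rationals $\lambda,\delta>0$ with $r<1+\lambda$ and $\lambda+\delta<1-\mu$. Take $H$ from Theorem 1. Instances with bounded $N$ can be solved directly. Otherwise apply Lemma 2 with $m=N^{\lceil(2k+2)/\gamma\rceil}$. The two cases of Theorem 1 give
$$\mathrm{OPT}\le\lceil N/\lambda\rceil+\varepsilon N\qquad\text{and}\qquad \mathrm{OPT}\ge\lceil N/\lambda\rceil+(1-\varepsilon)N-3k .$$
The ratio between these bounds tends to $(1+\lambda-\lambda\varepsilon)/(1+\lambda\varepsilon)$, which exceeds $r$ for small $\varepsilon$. For Borda, Theorem 3(a) attains $3/2$. ∎

Similarly, for rational $\beta\in(0,1)$, the best ratio for $\lceil\beta m\rceil$-approval is exactly $2-\beta$. The number of queries *saved* is much harder to approximate.

**Corollary 1** *For Approval, Borda, STV and every Condorcet-consistent protocol, and every $\varepsilon>0$, it is NP-hard to find a skippable set of size at least $\mathrm{SAVE}/n^{1-\varepsilon}$.*

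**Proof**: Apply the constructions of Theorem 2 and Lemma 2 with $k=2$. We have $n=O(N)$ and $\mathrm{SAVE}\ge\alpha(H)$, and each skippable set $D$ yields an independent set of size at least $|D|-6$. Maximum independent set in graphs is NP-hard to approximate within $N^{1-\varepsilon}$ for every $\varepsilon>0$ (Zuckerman 2007). ∎

### 5.3 Arbitrary scoring protocols

In general, $F$ and $\mu$ may oscillate, and $F$ may be unbounded but subpolynomial. Our bounds still meet if we pass to subexponential time. Let $\lambda^*$ be the supremum of the $\lambda\ge0$ such that, for some $\gamma>0$, infinitely many $m$ satisfy
$$F(m)\ge m^\gamma\qquad\text{and}\qquad 1-\mu(m)\ge\lambda .$$
Put $\lambda^*=0$ if there is no such $\lambda$. Call a task *subexponential* if, for every $\theta>0$, some algorithm performs it in time $2^{O(\ell^\theta)}$ on inputs of length $\ell$.

**Theorem 5** *For every scoring protocol, $r$-approximation is subexponential for each $r>1+\lambda^*$. It is not subexponential for any $r<1+\lambda^*$, unless deciding SAT on all inputs of infinitely many lengths is subexponential.*

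**Proof**: Let $r>1+\lambda^*$ and $\theta>0$; we may take both rational. All but finitely many $m$ have $2-\mu(m)<r$ or $F(m)<m^{\theta/2}$. Use Theorem 3(a) in the first case. Use Theorem 3(b) in the second case and for the finitely many exceptions.

Now let $1\le r<1+\lambda^*$. Choose positive rationals $\lambda,\delta,\gamma$ such that $r<1+\lambda$ and infinitely many $m$ have $F(m)\ge m^\gamma$ and $1-\mu(m)\ge\lambda+\delta$. Call these $m$ *good*. Choose $\varepsilon$ and $k$ as in Theorem 4.

Theorem 1 maps a formula of length $\ell\ge2$ to a $k$-graph with $N^{2k+2}\le\ell^{C\gamma}$, for a fixed integer $C$. Search for a good $m$ with $\ell^C\le m<(\ell+1)^C$. The search takes polynomial time, and it succeeds for infinitely many $\ell$. When it does, Lemma 2 produces an election of polynomial size on which an $r$-approximation decides the formula. ∎

## 6 Hardness of exact elicitation for STV

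Under STV the elicitor faces two difficulties: choosing a set of voters, and verifying that it is skippable. We show that they compound. The following problem is $\Sigma_2^p$-complete (Stockmeyer 1976; Wrathall 1976).

**Definition 4 (EXISTS-FORALL)** *The input is a Boolean circuit $\varphi(x,y)$ with $x,y\in\{0,1\}^p$ and $p\ge2$. The question is whether some $x$ has $\varphi(x,y)=0$ for all $y$.*

We borrow two ideas. Encoding a choice by which of two candidates is eliminated first goes back to Bartholdi and Orlin (1991). Giving one candidate just under half of the votes, so that a single transfer makes it win, comes from Conitzer and Sandholm (2002). The new difficulty is that the elicitor may skip *any* voter, including those that implement the circuit.

**Theorem 6** *EFFECTIVE-ELICITATION is $\Sigma_2^p$-complete under STV.*

**Proof**: For membership, guess $D$ and a candidate $w$, and check universally that $w$ wins every run of every completion. This settles elections with one winner, and hence all elections under a fixed tie-breaking rule. *In this theorem, when ties are left unresolved, we require a nonempty skippable set to guarantee a single winner.* The elections constructed below have a single winner, so hardness does not depend on this convention.

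*The circuit.* Given $\varphi$, build a circuit $\Psi(z,y)$ of two-input NAND gates. It has the inputs $y_1,\dots,y_p$ and an input $z_\ell$ for each of the $2p$ literals $\ell$ over $x$. It outputs 1 exactly when $z$ gives the values of the literals under some assignment $x$ and $\varphi(x,y)=1$. Number its nodes (inputs and gates) $1,\dots,q$ in topological order, with the output gate last. Put
$$t=2p,\qquad h=t+1,\qquad B=20hq,\qquad B_j=B+6hj .$$

*The election.* There is a candidate $w$, and a pair of *node candidates* $j^0,j^1$ for each node $j$. Write $c^*=q^1$. We form a collection of short lists as follows.

1. For each wire from a node $i$ into a gate $j$, take $2h$ *wire lists* $(i^1,j^1,j^0)$. At most $4hq$ wire lists begin with any one candidate.
2. Add *pair lists* $(j^b,j^{1-b})$ until the total number of lists beginning with $j^b$ reaches its target. The target is $B_j+h$ if $j$ is a gate and $b=0$, or if $j$ is an input $z_\ell$ and $b=1$. Otherwise it is $B_j$.
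3. Append $c^*$ to each list that lacks it.

There is one *circuit voter* per list. For each node candidate, choose two voters whose pair lists begin with it. They are its *anchors*, and it is their *head*. Every other circuit voter has a new private *dummy* candidate as its head. The anchors of $z_\ell^1$ are also called the *voters of the literal $\ell$*.

A set of voters is *forbidden* if it consists of one circuit voter that is not a literal voter, or of one voter of $x_i$ and one voter of $\neg x_i$. For each forbidden set $e$ there is a *spoiler* candidate $c_e$. Circuit voter $v$ ranks
$$\text{its head}\ \succ\ \{c_e: v\notin e\}\ \succ\ \text{its list, without the head}\ \succ\ w\ \succ\ \text{the rest}.$$
Let the number of circuit voters be $W+1$. Add $W$ loyal voters who rank $w$ first, so that $n=2W+1$. We set $K=n-t$. Thus we ask whether some set of exactly $t$ voters is skippable.

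For an assignment $x$, let $D_x$ consist of the voters of the literals that are false under $x$. The sets $D_x$ are exactly the sets of size $t$ that contain no loyal voter and no forbidden set.

In the first three claims, $D$ is either empty or some $D_x$, and we consider any run of STV on a completion. Since $W>n/3$, candidate $w$ reaches the final round. So no elicited vote moves past $w$.

**Claim 1.** *Suppose that at some round all dummies and spoilers are gone, and all node candidates remain except possibly some $z_\ell^1$ whose anchors are in $D$. Then the next rounds eliminate one member of each complete pair, in increasing order of $j$. If $j^{\nu(j)}$ is the survivor of pair $j$, then $\nu$ is a correct evaluation of $\Psi$ on some input. Moreover, $\nu(z_\ell)=1$ whenever the voters of $\ell$ are elicited.*

While each pair has a remaining member, an elicited vote with a pair list stays in that pair. A vote with wire list $(i^1,j^1,j^0)$ is held by $i^1$ if that candidate remains, and by pair $j$ otherwise. So each member of a complete pair $j$ has score between $B_j$ and $B_j+4h+t<B_j+6h$. (If $z_\ell^1$ has lost its two anchors, its $h$ extra lists cover the loss.) A lone member of a pair has score at least $2B-4hq>B_q+6h$. Hence, as long as some pair is complete, the eliminated candidate belongs to the first complete pair.

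Consider a gate $j$ at its turn. Let $f$ be the number of its incoming wires that come from nodes of value 0. Then $j^1$ holds $B_j+2hf$ elicited votes, and $j^0$ holds $B_j+h$. As $|D|<h$, candidate $j^1$ survives exactly when $f\ge1$. This is the NAND function. Finally, if the voters of $\ell$ are elicited, then $z_\ell^1$ leads $z_\ell^0$ by $h$ elicited votes and survives. This proves the claim.

**Claim 2.** *If $w$ loses, then $\Psi(z,y)=1$ for some input in which $z_\ell=1$ whenever the voters of $\ell$ are elicited.*

To beat $w$ in the final round, a candidate needs all $W+1$ circuit voters. Each spoiler is ranked below $w$ by an elicited circuit voter, because $D$ contains no forbidden set. The same is true of each dummy and of each node candidate other than $c^*$. So the final round is between $w$ and $c^*$.

Let $\tau$ be the first round in which all remaining candidates have score at least 2. Every node candidate with two elicited anchors remains at $\tau$. A dummy never holds more than one elicited vote, so at most $t$ dummies remain at $\tau$.

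Suppose some spoiler remains at $\tau$, and consider the round in which the last spoiler $c_e$ is eliminated. It holds every vote whose dummy is gone, except those in $e$. So its score is at least $B-t-2$. Meanwhile $c^*$ can hold only its two anchors and the votes in $e\cup D$. So its score is at most $t+4<B-t-2$, a contradiction.

Thus no spoiler remains at $\tau$. Every remaining node candidate then has score at least $B-t-2$, while a dummy never has more than $t+1$. So the remaining dummies are eliminated next, and Claim 1 applies. Since $c^*$ survives, $\nu(q)=1$. This proves the claim.

Since $\Psi$ rejects the all-ones vector $z$, the case $D=\emptyset$ shows that $w$ is the only winner of the original election.

**Claim 3.** *$D_x$ is skippable if and only if $\varphi(x,y)=0$ for all $y$.*

If $w$ loses in some completion, the input $z$ given by Claim 2 must encode $x$. So $\varphi(x,y)=1$ for some $y$.

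Conversely, let $\varphi(x,y)=1$. For each $i$, have two voters of $D_x$ rank first the candidate that represents the value of $y_i$, and rank $c^*$ second. The spoilers and the candidates $z_\ell^1$ for false literals have score zero and leave first. The dummies have score 1 and leave next. Now Claim 1 applies. In the pair for $y_i$, the chosen candidate survives by $B_j+2$ votes to $B_j$, where $j$ is the number of that node. So the circuit is evaluated on $x$ and $y$, and $c^*$ survives its pair.

From then on, $c^*$ holds at least $2B_q$ votes. A member of a pair $j<q$ occurs in at most $2B_j+5h$ lists, so its score never exceeds $2B_j+5h+t<2B_q$. Hence $c^*$ reaches the final round, where it wins with $W+1$ votes. This proves the claim.

**Claim 4.** *No other set $D$ of size $t$ is skippable.*

If $D$ contains a forbidden set, call it $e$. Otherwise $D$ contains a loyal voter, and we let $e$ be any forbidden singleton. Have all of $D$ rank $c_e$ first, and suppose that $w$ wins. The other spoilers leave before any vote moves. After that, while $c_e$ remains, an elicited circuit vote outside $e$ can be held only by its head or by $c_e$. At most one voter of $e$ is elicited. So every candidate other than $w$ and $c_e$ has score at most 3, whereas $c_e$ has at least $t\ge4$.

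Thus $c_e$ reaches the final round. There it has either all $W+1$ circuit voters, or $W$ of them and a loyal voter. So $w$ loses, a contradiction. This proves the claim.

By Claims 3 and 4, $\mathrm{OPT}\le K$ if and only if $\varphi$ is a yes-instance of EXISTS-FORALL. The construction takes polynomial time. ∎

## 7 Conclusion and future research

We found the best polynomial-time approximation ratio for all five protocols for which Conitzer and Sandholm showed elicitation to be hard. For Approval, Copeland, Maximin and STV, perfect suspicions give no better constant guarantee than querying everyone, and the same holds for every Condorcet-consistent protocol. For Borda the best ratio is 3/2, a case of a general result in terms of the mean and flatness of the scoring vector. For STV, exact optimization is complete for the second level of the polynomial hierarchy.

Several questions remain. We have not classified the scoring protocols for which the exact problem is in P, and our formula for completely arbitrary scoring protocols concerns subexponential rather than polynomial time. For STV, we do not know what ratio can be achieved with an NP oracle. It would also be useful to find the optimal ratios for fine elicitation, where the elicitor pays for individual comparisons.
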